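# Simply connected curves on normal affine surfaces of Euler characteristic at most one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arzhantsev and Zaidenberg proved that an irreducible simply connected curve on an affine toric surface is the closure of a $\mathbb G_m$-orbit, and that such a surface has finitely many affine lines up to automorphism. We prove a structure theorem for simply connected curves on every normal affine surface of Euler characteristic at most one, with arbitrary singularities. If such a surface has a nontrivial action of $\mathbb G_a$ or $\mathbb G_m$, then every simply connected curve on it is stable under some such action. The bound on the Euler characteristic is sharp. The orbit closure theorem extends to all normal quasihomogeneous surfaces. We also find the exact number of classes of lines on a toric surface, and show that both toric statements fail in every dimension at least three.

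## 1. Introduction

We work over $\mathbb C$. We write $\chi$ for the topological Euler characteristic, and $\bar\kappa(X)$ for the logarithmic Kodaira dimension **of the smooth locus** $X_{\rm reg}$.

Curves on affine varieties are closed and reduced. A curve is *simply connected* if each of its connected components is. Its Euler characteristic is then the number of connected components, and each irreducible component is a bijective image of $\mathbb A^1$. A *line* is a curve isomorphic to $\mathbb A^1$, and a *cross* is a curve isomorphic to $\{xy=0\}$. Two curves on $X$ are *equivalent* if an automorphism of $X$ maps one to the other.

An *$F$-fibration* is a surjective morphism onto a smooth curve with general fibre $F$. A *weighted cone* is an affine variety $\operatorname{Spec}\bigoplus_{i\ge0}A_i$ with $A_0=\mathbb C$.

### Known results

Simply connected curves in $\mathbb A^2$ were classified by Abhyankar–Moh [AM], Suzuki [Su] and Lin–Zaidenberg [LZ]. The strongest extensions in terms of group actions that I know are the following two.

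* **Quotients of the plane** (Arzhantsev–Zaidenberg [AZ, Theorems 3.7, 3.9, 5.1]). On an affine toric surface, and on $\mathbb A^2/G$ with $G$ finite, every irreducible simply connected curve is the closure of a $\mathbb G_m$-orbit. A toric surface has finitely many equivalence classes of lines.
* **Smooth $\mathbb Q$-acyclic surfaces** (Zaidenberg [Za, Theorem 1], building on [KK, GMMR]). If $\bar\kappa(X)=-\infty$, every line is stable under a nontrivial action of $\mathbb G_a$ or $\mathbb G_m$. If $X$ contains a singular irreducible simply connected curve, then $X\cong\mathbb A^2$.

The number of lines on various smooth and singular $\mathbb Q$-acyclic surfaces is studied in [GP1] and [Pa]. In higher dimension, Kaliman [Kal] proved that all lines in the smooth locus of an affine simplicial toric variety are equivalent, provided the variety has dimension at least $4$ and is smooth in codimension $2$.

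### New results

All surfaces mentioned above have $\chi\le1$. We show that this inequality alone suffices. No assumption is made on singularities, homology or rationality.

**Theorem A.** *Let $X$ be a normal affine surface with $\chi(X)\le1$, and let $C\subset X$ be a simply connected curve, possibly reducible or disconnected. Then at least one of the following holds.*

1. *$C$ is stable under a nontrivial $\mathbb G_m$-action on $X$.*
2. *$C$ is a disjoint union of lines contained in fibres of an $\mathbb A^1$-fibration of $X$.*
3. *$C$ is a line or a cross contained in a fibre of a $\mathbb C^*$-fibration of $X$. Moreover $X\setminus C$ is smooth, $\bar\kappa(X)\in\{0,1\}$, and $X$ has no nontrivial action of $\mathbb G_a$ or $\mathbb G_m$.*

**Theorem B.** *Let $X$ and $C$ be as in Theorem A.*

* *(a) Suppose that $X$ has a nontrivial action of $\mathbb G_a$ or $\mathbb G_m$, or that $X$ is rational with $\bar\kappa(X)=-\infty$. Then $C$ is stable under some nontrivial action of $\mathbb G_a$ or $\mathbb G_m$ on $X$.*
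* *(b) If $C$ is singular and is not a cross, then $C$ is stable under a nontrivial $\mathbb G_m$-action. If $C$ has a singular irreducible component, then $X$ is a weighted cone and $C$ is a union of orbit closures.*
* *(c) Suppose that $H_1(X,\mathbb Z)=0$, and that $\bar\kappa(X)=-\infty$ or $X$ has a nontrivial $\mathbb G_m$-action. Then $C$ is stable under a nontrivial $\mathbb G_m$-action. If moreover $C$ is irreducible and $X$ has at most one singular point, then $C$ is the closure of a non-closed orbit of a $\mathbb G_m$-action.*

A normal two-dimensional weighted cone is contractible and has at most one singular point. So (c) extends the orbit closure theorem of [AZ] from the quotients $\mathbb A^2/G$ to all such cones. Parts (a) and (b) extend the statements quoted from [Za]. Theorem A and parts (a), (b) fail for $\chi(X)=2$; see §6.

The next result replaces the finiteness theorem of [AZ] by an exact count. Let $X_{d,e}=\mathbb A^2/\mu_d$, where $\mu_d$ acts with weights $(e,1)$, $0<e<d$ and $\gcd(d,e)=1$.

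**Theorem C.** *Let $r$ be the length of the Hirzebruch–Jung continued fraction $d/e=[b_1,\dots,b_r]$. The number of equivalence classes of lines on $X_{d,e}$ is*
$$r+2\quad\text{if } e^2\not\equiv1 \pmod d,\qquad\qquad \lceil r/2\rceil+1\quad\text{if } e^2\equiv1\pmod d .$$

In §7 we list all irreducible simply connected curves on $X_{d,e}$ without repetition.

Finally, [AZ, §3.3] asks whether a closed subvariety of an affine toric variety that has a torus action with an open orbit must be an orbit closure for an action on the ambient variety. The answer is negative even for lines and isolated quotient singularities.

**Theorem D.** *For all $n\ge3$ and $k\ge1$ there is an affine toric variety $X=\mathbb A^n/\mu_m$ with an isolated singularity, and a family of lines on $X$ parametrized by $\mathbb C^k$, with the following properties. Each equivalence class contains only finitely many members of the family. No member is an orbit closure for an algebraic group acting on $X$.*

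The proofs of Theorems A, B and D do not use the results of [AZ].

## 2. Tools

We use the following standard results.

**(T1)** The complement of a curve in a normal affine surface is affine [Na]. The boundary of an affine surface in any completion is a connected curve [Ha, Ch. II]. An affine surface has $b_3=b_4=0$.

For a normal affine surface $X$, we denote by $\bar X$ the normalization of a projective closure. Its boundary supports an ample divisor. For a smooth curve $B$, we denote by $\bar B$ its smooth completion.

**(T2)** (Kawamata [Kaw], Iitaka.) If $U\to B$ is an $F$-fibration of a smooth surface with $F$ irreducible, then
$$\bar\kappa(F)+\bar\kappa(B)\le\bar\kappa(U)\le\bar\kappa(F)+1 .$$

**(T3)** Let $V$ be a smooth projective surface and $D$ a reduced simple normal crossing (snc) divisor with $\kappa(K_V+D)\ge0$. The log minimal model program [KM, Ko] gives contractions
$$(V,D)=(V_0,D_0)\to\dots\to(V_l,D_l)$$
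of single curves $R_i\cong\mathbb P^1$, $R_i\subset V_i$. Each $D_i$ is the push-forward of $D$, each pair is dlt, and $K_{V_l}+D_l$ is semiample. By the Shokurov–Kollár connectedness theorem [Ko, 17.4], $R_i\cap D_i$ is connected. The logarithmic Bogomolov–Miyaoka–Yau inequality (see [La]) gives
$$0\le (K_{V_l}+D_l)^2\le 3\Big(\chi(V_l\setminus D_l)-\sum_{p}\big(1-1/|G_p|\big)\Big).$$
Here $p$ runs over the singular points of $V_l\setminus D_l$, and $G_p$ is the local fundamental group, which is finite and nontrivial.

**(T4)** (See [FZ].) Let $\mathbb G_m$ act effectively on a normal affine surface $X=\operatorname{Spec}A$, with $A=\bigoplus A_i$. Then $\chi(X)=\chi(X^{\mathbb G_m})$. There is an invariant open set $B_0\times\mathbb G_m\subset X$, with the action on the second factor. One of two cases occurs:

* $A_0=\mathbb C$. Then $X$ is a weighted cone, and the projection extends to a surjective morphism $X\setminus\{\text{vertex}\}\to\bar B_0$.
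* $A_0\ne\mathbb C$. Then the projection extends to an $\mathbb A^1$- or $\mathbb C^*$-fibration $X\to B=\operatorname{Spec}A_0$.

If there is a curve of fixed points, then $X\to B$ is an $\mathbb A^1$-fibration and this curve is a section. In that case $A\cong\bigoplus_{i\ge0}H^0(B,\lfloor i\Delta\rfloor)$ for a $\mathbb Q$-divisor $\Delta$, and the singular points of $X$ correspond to the non-integral coefficients of $\Delta$.

The quotient map of a nontrivial $\mathbb G_a$-action on a normal affine surface is an $\mathbb A^1$-fibration over an affine curve.

### Logarithmic forms

Let $S$ be a normal surface. A rational $m$-canonical form $\omega$, $m\geq1$, is a *log form on $S$* if it is regular on $S_{\rm reg}$ and $\operatorname{ord}_E\omega\ge-m$ for every prime divisor $E$ on every normal birational model of $S$. These are exactly the sections of $m(K_V+D)$ for any snc completion $(V,D)$ of $S_{\rm reg}$. Thus $\bar\kappa(S)\ge0$ if and only if $S$ has a nonzero log form.

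For nonzero rational functions $f,g$ we always have
$$\operatorname{ord}_E\Big(\frac{df}f\wedge\frac{dg}g\Big)\ge-1. \tag{1}$$
If $E'$ lies over $E$ in a finite extension, with ramification index $\nu$, then
$$\operatorname{ord}_{E'}\omega+m=\nu(\operatorname{ord}_E\omega+m). \tag{2}$$

### Twisted and untwisted fibrations

A $\mathbb C^*$-fibration over $B$ is *untwisted* if the two punctures of its generic fibre are defined over $\mathbb C(B)$. It is then a product $B_0\times\mathbb G_m$ over some affine open set $B_0\subset B$. Otherwise it is *twisted*, and the punctures define a connected double cover of $\bar B$.

## 3. Three lemmas

The first lemma is essentially known, cf. [MS]. We prove it for arbitrary normal singularities.

**Lemma 1.** *Let $\varphi:X\to B$ be a fibration of a normal affine surface.*

* *(a) If $\varphi$ is an $\mathbb A^1$-fibration, each reduced fibre is a disjoint union of $n_b\ge1$ lines, and $\chi(X)=\chi(B)+\sum_b(n_b-1)$.*
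* *(b) If $\varphi$ is a $\mathbb C^*$-fibration, each connected component of a reduced fibre is a line, a cross or $\mathbb C^*$.*
* *(c) If in (b) $\chi(X)=0$, then every reduced fibre is $\mathbb C^*$. In the twisted case the associated double cover is then unramified over $B$.*

*Proof.* Extend $\varphi$ to a morphism $Z\to\bar B$, where $Z$ is a normal projective completion of $X$. Put $\Delta=Z\setminus X$, and let $H$ be its horizontal part. The degree $k$ of $H$ over $\bar B$ is $1$ in (a) and $2$ in (b).

We have $R^1\varphi_*\mathcal O_Z=0$, since by the Leray sequence this sheaf injects into the corresponding sheaf for a resolution, which is a $\mathbb P^1$-fibration. As the fibres have dimension one, $H^1(\Theta,\mathcal O_\Theta)=0$ for every reduced curve $\Theta$ in a fibre. So the components of a fibre $Z_b$ are smooth rational curves, they meet like coordinate axes, and they form no loops.

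Since $\Delta$ is connected, each connected component of $\Delta\cap Z_b$ meets $H$. Hence there are at most $k$ such components.

Let $\Lambda$ be a connected component of $X\cap Z_b$. Each irreducible component of $\Lambda$ has a puncture, because $X$ is affine. Distinct punctures of $\Lambda$ lie on distinct connected components of $\Delta\cap Z_b$, since otherwise there is a loop. So $\Lambda$ has at most $k$ punctures. This gives the lists in (a) and (b), and the formula in (a) follows by additivity of $\chi$.

In (b), additivity gives $\chi(X)=\sum_b\chi(\varphi^{-1}(b))$, with nonnegative terms. If $\chi(X)=0$, every $\Lambda$ is therefore $\mathbb C^*$. Then $\Delta\cap Z_b$ has two connected components, so $H$ has two points over $b$. A second copy of $\mathbb C^*$ in the same fibre would create a loop. ∎

The next lemma is a valuative form of the familiar distinction between blow-ups at nodes of the boundary and Fujita's half-point attachments [Fj].

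**Lemma 2.** *Let $X$ be a normal affine surface with an affine open subset $W=B_0\times\mathbb G_m$, and let $z$ be the coordinate on $\mathbb G_m$. Each irreducible component $\Gamma$ of the curve $X\setminus W$ satisfies one of the following.*

* *(a) The valuation $\operatorname{ord}_\Gamma$ is invariant under $z\mapsto\lambda z$. Hence $\operatorname{ord}_\Gamma\sum c_iz^i=\min_i\operatorname{ord}_\Gamma(c_iz^i)$ for $c_i\in\mathbb C(B_0)$.*
* *(b) $\Gamma$ is a line and is a connected component of $X\setminus W$. The projection $W\to\bar B_0$ extends to a morphism near $\Gamma$ that contracts $\Gamma$. Every log form on $W$ is regular at the generic point of $\Gamma$.*

*Proof.* Start with $V=\bar B_0\times\mathbb P^1$ and $D=V\setminus W$. The centre of $\operatorname{ord}_\Gamma$ lies in $D$. As long as it is a node of $D$, blow it up, and keep the notation $(V,D)$. This process stops, since a divisorial valuation is reached by finitely many blow-ups of its centres.

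At each step the $\mathbb G_m$-action lifts and preserves every component of $D$. If the final centre is a component of $D$, we get the invariance in (a). The formula follows because each $c_iz^i$ is a linear combination of translates of $\sum c_iz^i$.

Otherwise the centre is a smooth point $p$ of $D$. Choose a composition $\sigma:\tilde V\to V$ of blow-ups outside $W$ such that $\rho:\tilde V\to\bar X$ is a morphism. Put $\tilde D=\tilde V\setminus W$. The curve $T=\sigma^{-1}(p)$ is a tree of smooth rational curves. It contains the strict transform $\tilde\Gamma$ of $\Gamma$ and meets the rest of $\tilde D$ in one point.

Let $q\in\tilde\Gamma$ be the node through which $\tilde\Gamma$ is joined to the components outside $T$. Let $\Lambda\subset T$ be the union of $\tilde\Gamma\setminus\{q\}$ and the subtrees attached to $\tilde\Gamma$ at its other points.

The curve $\Delta=\rho^{-1}(\bar X\setminus X)\subset\tilde D$ is connected and does not contain $\tilde\Gamma$. It supports a nef and big divisor, so it is not contained in $T$. Therefore $\Delta\cap\Lambda=\emptyset$. Since $\Gamma$ is not complete, $q\in\Delta$.

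Thus $\Lambda$ is a connected component of $\tilde D\setminus\Delta=\rho^{-1}(X\setminus W)$. The attached subtrees are complete, so $\rho$ contracts them. As $\rho$ is proper with connected fibres, $\Gamma=\rho(\Lambda)$ is a connected component of $X\setminus W$, and $\rho^{-1}(\Gamma)=\Lambda$.

Since $\sigma(\Lambda)=p$ and $X$ is normal, $\sigma\rho^{-1}$ is a morphism near $\Gamma$, and it contracts $\Gamma$ to $p$. Hence the normalized graph $\pi:Z\to V$ of $V\dashrightarrow\bar X$ is isomorphic to $X$ near $\Gamma$. As $V$ is smooth, $R^1\pi_*\mathcal O_Z=0$. As in Lemma 1, it follows that $\Gamma$ is smooth. So $\Gamma\cong\tilde\Gamma\setminus\{q\}\cong\mathbb A^1$.

Finally, take local parameters $x,y$ at $p$ with $D=\{x=0\}$. Near $p$, a log form on $W$ is a regular multiple of a power of $y\,\frac{dx}x\wedge\frac{dy}y$. By (1), this form has nonnegative order along $\Gamma$. ∎

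**Lemma 3.** *Let $X$ be a normal affine surface with $\chi(X)\le1$ and $\bar\kappa(X)\ge0$. Then every simply connected curve on $X$ is stable under every $\mathbb G_m$-action on $X$.*

*Proof.* We may assume that the action is effective. By (T2) and (T4) there is no curve of fixed points. So there are $\chi(X)\le1$ fixed points, and hence at most one singular point.

Suppose that an irreducible component $\Gamma$ of the curve is not stable. Choose a bijective morphism $\gamma:\mathbb A^1\to\Gamma$ with $\gamma(\mathbb A^1\setminus0)\subset X_{\rm reg}$. Take $B_0\times\mathbb G_m\subset X$ as in (T4). Projecting $\gamma$ gives a nonconstant morphism $g:\mathbb P^1\to\bar B_0$.

Let $\omega$ be a nonzero $m$-canonical log form on $X$. It is also a log form on $B_0\times\mathbb G_m$. So $\omega=\eta\otimes(dz/z)^m$, where $\eta$ is an $m$-canonical form on $\bar B_0$ with poles of order at most $m$.

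The pullback of $\omega$ under $(\tau,\lambda)\mapsto\lambda\cdot\gamma(\tau)$ is $g^*\eta\otimes(d\lambda/\lambda)^m$, and it is regular for $\tau\ne0$. Thus $g^*\eta$ has poles only at $0$ and $\infty$, of order at most $m$. Its divisor has degree $-2m$, so both orders equal $m$. Consequently $\eta$ has a pole of order exactly $m$ at $b=g(0)$. With $t$ a local parameter at $b$,
$$\omega=u\cdot\Big(\frac{dt}t\wedge\frac{dz}z\Big)^m,\qquad u\in\mathcal O_{\bar B_0,b}^*.$$

In both cases of (T4), $X$ contains a prime divisor $E$ lying over $b$. In the second case this holds because $b$ is the image of $\gamma(0)$. The contraction of $\frac{dt}t\wedge\frac{dz}z$ with the regular vector field $z\partial_z$ is $-dt/t$, which has a pole along $E$. So $\omega$ has a pole along $E$, a contradiction. ∎

## 4. Surfaces with $\chi\le0$

Structure results of the following type, and the use of the Bogomolov–Miyaoka–Yau inequality to obtain them, go back to Miyanishi–Tsunoda and Gurjar–Parameswaran [GP2]; see also [Ve]. We prove the version we need.

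**Proposition 4.** *Let $Y$ be a normal affine surface with $\chi(Y)\le0$.*

* *(a) If $\bar\kappa(Y)=-\infty$, then $Y_{\rm reg}$ has an $\mathbb A^1$-fibration.*
* *(b) If $\bar\kappa(Y)\ge0$, then $Y$ is smooth, $\chi(Y)=0$, and $Y$ has a $\mathbb C^*$-fibration.*

*Proof.* Let $(V,D)$ be an snc completion of $U=Y_{\rm reg}$ dominating $\bar Y$. The divisor $D$ has one connected component over each singular point of $Y$. It has one further connected component $D_\infty$, which supports a nef and big divisor.

*Step 1: the case $\bar\kappa(Y)\le0$.* Since $D$ is big and $K_V+D$ is not, $\kappa(V)=-\infty$. If $V$ is irrational, it maps onto a curve of positive genus.

Suppose that $V$ is rational. From $\chi(Y)=1-b_1+b_2\le0$ we get $b_1(Y)\ge1$. By normality $\pi_1(U)\to\pi_1(Y)$ is onto, so $b_1(U)\ge1$. The group $H^1(U,\mathbb Z)$ is the group of relations among the components of $D$ in $H^2(V,\mathbb Z)=\operatorname{Pic}V$. Hence $U$ has a nonconstant unit.

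In either case Stein factorization gives a fibration $U\to B$ with $\bar\kappa(B)\ge0$. Its general fibre $F$ is irreducible and not complete. By (T2), $F\cong\mathbb A^1$ if $\bar\kappa(Y)=-\infty$, and $F\cong\mathbb C^*$ if $\bar\kappa(Y)=0$. This proves (a).

*Step 2: the case $\bar\kappa(Y)\ge0$.* Run the program (T3). Let $c_i$ be the number of connected components of $D_i$, and put
$$\epsilon_i=\chi(V_i\setminus D_i)+c_i-1 .$$
Then $\epsilon_0=\chi(Y)$. The image of $D_\infty$ in $V_i$ is connected and is not a point, so it lies in $D_i$. Every curve of $V_i$ outside $D_i$ meets this image, because $Y$ is affine. There are three kinds of steps.

* $R_i$ is a connected component of $D_i$. Then the complement gains a point and $c_i$ drops by one, so $\epsilon_{i+1}=\epsilon_i$.
* $R_i$ is any other irreducible component of $D_i$. Then neither the complement nor $c_i$ changes.
* $R_i\not\subset D_i$. Then $R_i\cap D_i$ is exactly one point. The complement loses a copy of $\mathbb A^1$ and $c_i$ is unchanged, so $\epsilon_{i+1}=\epsilon_i-1$.

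Let $N$ be the number of steps of the third kind. By (T3),
$$0\le\tfrac13(K_{V_l}+D_l)^2\le\chi(Y)-N-(c_l-1)-\sum_p\big(1-1/|G_p|\big).$$
Hence $\chi(Y)=0$, $N=0$, $c_l=1$, $(K_{V_l}+D_l)^2=0$, and $V_l\setminus D_l$ is smooth.

So only components of $D$ were contracted, and each connected component of $D$ other than $D_\infty$ was contracted to a point. By normality $V_l\setminus D_l\cong Y$. Thus $Y$ is smooth and $\bar\kappa(Y)\le1$.

If $\bar\kappa(Y)=0$, Step 1 gives a $\mathbb C^*$-fibration. If $\bar\kappa(Y)=1$, the semiample divisor $K_{V_l}+D_l$ defines a fibration of $V_l$. Its general fibre $F$ satisfies $(K_{V_l}+D_l)\cdot F=0$ and $D_l\cdot F>0$. So $F\cong\mathbb P^1$ and $D_l\cdot F=2$, which gives a $\mathbb C^*$-fibration of $Y$. ∎

## 5. Proof of Theorem A

Put $Y=X\setminus C$. It is affine by (T1), and $\chi(Y)=\chi(X)-b_0(C)\le0$.

**Case $\bar\kappa(Y)=-\infty$.** By Proposition 4 there is an $\mathbb A^1$-fibration $Y_{\rm reg}\to B$. A nonconstant morphism from $\mathbb A^1$ to an affine variety is finite. So the general fibres are closed in $X$, and they are pairwise disjoint and miss $C$.

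A point of indeterminacy of $X\dashrightarrow\bar B$ would lie in the closure of every general fibre. Hence the map is a morphism on $X$, and $C$ lies in its fibres. By Lemma 1(a), conclusion 2 holds.

From now on assume $\bar\kappa(Y)\ge0$. By Proposition 4, $Y$ is smooth and $\chi(Y)=0$, so $C$ is connected. There is a $\mathbb C^*$-fibration $\varphi:Y\to B$. By Lemma 1(c), all reduced fibres of any such fibration are $\mathbb C^*$. We show that conclusion 1 or the following statement holds:

> $(*)$ $C$ is a line or a cross in a fibre of a $\mathbb C^*$-fibration of $X$, and $\bar\kappa(X)\ge0$.

This suffices. Indeed, under $(*)$, (T2) shows that $\bar\kappa(X)\le1$ and that $X$ has no nontrivial $\mathbb G_a$-action. If $X$ has a nontrivial $\mathbb G_m$-action, conclusion 1 holds by Lemma 3. Otherwise conclusion 3 holds.

**Case $\varphi$ untwisted.** Choose $W=\varphi^{-1}(B_0)\cong B_0\times\mathbb G_m$ with $B_0$ affine. The components of $X\setminus W$ are the components of $C$ and the closures of finitely many fibres of $\varphi$.

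The closure of a fibre is not of type (b) in Lemma 2. If it were, it would be disjoint from $C$, hence equal to the fibre $\mathbb C^*$, and so not a line.

Suppose that all components of $C$ are of type (a). By normality,
$$\mathcal O(X)=\{h\in\mathcal O(B_0)[z^{\pm1}] : \operatorname{ord}_\Gamma h\ge0\text{ for all components }\Gamma\subset X\setminus W\}.$$
This subalgebra is graded by the degree in $z$. The resulting $\mathbb G_m$-action on $X$ preserves every $\Gamma$, so conclusion 1 holds.

Otherwise some component of $C$ is of type (b). Since $C$ is connected, it equals this component. By Lemma 2, $C$ is a line, and $\varphi$ extends to a morphism on $X$ contracting $C$. A nonzero log form on $Y$ is a log form on $W$, so it is regular along $C$. It is therefore a log form on $X$, and $(*)$ holds.

**Case $\varphi$ twisted.** Let $Z$ be the normalized graph of $\bar X\dashrightarrow\bar B$. The curve $Z\setminus Y$ has exactly one horizontal component $H$. Since $X$ contains no complete curve, $H$ maps into $\bar X\setminus X$. So the components of $C$ are vertical.

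Any curve contracted by $Z\to\bar X$ is horizontal and lies in $Z\setminus Y$, so it equals $H$. Hence $Z\to\bar X$ is an isomorphism over $X$. Thus $\varphi$ extends to a $\mathbb C^*$-fibration of $X$, with $C$ in one fibre. By Lemma 1(b), $C$ is a line or a cross. If $\bar\kappa(X)\ge0$, we have $(*)$.

Assume that $\bar\kappa(X)=-\infty$. We construct an untwisted $\mathbb C^*$-fibration of $Y$, which reduces us to the previous case.

By (T2), $\varphi(X)$ is $\mathbb A^1$ or $\mathbb P^1$. The curve $B$ contains $\varphi(X)\setminus\varphi(C)$, and by Lemma 1(c) it has a connected unramified double cover. So we may identify $\varphi(X)=\operatorname{Spec}\mathbb C[t]$, $B=\{t\ne0\}$ and $C=\varphi^{-1}(0)$. The double cover is $s^2=t$.

Let $X'$ be the normalization of $X$ in $\mathbb C(X)(s)$, with covering involution $\iota$. The generic fibre of $X'$ over the $s$-line is $\operatorname{Spec}\mathbb C(s)[z^{\pm1}]$. Since $\iota$ exchanges the punctures,
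$$\iota^*s=-s,\qquad \iota^*z=c/z,\qquad c\in\mathbb C(t)^*.$$
The form $\theta=ds\wedge dz/z$ is $\iota$-invariant, so it is a rational form on $X$.

This form is regular on the generic fibre of $X'$. For a component $E'$ of a fibre $s=\alpha$, (1) gives
$$\operatorname{ord}_{E'}\theta\ge\operatorname{ord}_{E'}(s-\alpha)-1\ge0. \tag{3}$$
By (2), $\theta$ is regular on $X_{\rm reg}$.

Suppose that the fibre over some $a=\alpha^2\ne0$ has multiplicity $\mu\ge2$. The cover $X'\to X$ is étale along it. By (3), the form
$$\omega=\frac{\theta^{2}}{t-a}=\Big(\frac{ds}{s-\alpha}\wedge\frac{dz}z\Big)\Big(\frac{ds}{s+\alpha}\wedge\frac{dz}z\Big)$$
has order at least $2(\mu-1)-\mu\ge0$ along this fibre. So $\omega$ is regular on $X_{\rm reg}$. By (1) and (2) it is a log form on $X$, contradicting $\bar\kappa(X)=-\infty$.

Hence all fibres of $Y'=X'\setminus\{s=0\}$ over the punctured $s$-line are reduced copies of $\mathbb C^*$. By Lemma 2 applied to $Y'$, their valuations satisfy the formula in Lemma 2(a). Multiplying $z$ by a rational function of $s$, we arrange that $z$ has order zero along all of them. Then
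$$\mathcal O(Y')=\mathbb C[s^{\pm1},z^{\pm1}].$$
Now $c=z\cdot\iota^*z$ is an invariant unit of $\mathbb C[s^{\pm1}]$, so $c=c_0s^{2j}$. Replacing $z$ by $z/s^j$ makes $c$ constant.

The function $w=z+c/z$ descends to $Y=Y'/\iota$. Its general fibre on $Y'$ consists of two copies of $\mathbb C^*$, with coordinate $s$, exchanged by $\iota$. So $w$ is a $\mathbb C^*$-fibration of $Y$. It is untwisted, because $t$ has a zero at one puncture and a pole at the other. ∎

## 6. Proof of Theorem B, and sharpness

**Proof of (a).** Conclusion 3 of Theorem A is excluded. So we may assume that $C$ lies in fibres of an $\mathbb A^1$-fibration $\psi:X\to B$.

We claim that $B$ is affine. Otherwise Lemma 1(a) shows that $B$ is complete of positive genus. Then $X$ is not rational, so $\mathbb G_a$ or $\mathbb G_m$ acts nontrivially on it. The orbits lie in fibres of $\psi$. So invariant regular functions come from $B$ and are constant. This is impossible for $\mathbb G_a$. For $\mathbb G_m$ it forces all orbit closures through one point, which is also impossible.

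Choose $0\neq h\in\mathcal O(B)$ such that $\psi$ is trivial over $\{h\ne0\}$, with fibre coordinate $y$. For large $N$, $h^N\partial_y$ is a locally nilpotent derivation of $\mathcal O(X)$. Its $\mathbb G_a$-action preserves every fibre component. ∎

**Proof of (b).** The first assertion is immediate from Theorem A. The second follows from the next observation, which holds without any hypothesis on $\chi$.

> *If a nontrivial $\mathbb G_m$-action on a normal affine surface preserves a singular irreducible curve $\Gamma$, then the action makes the surface a weighted cone.*

Suppose not, and consider the quotient fibration in (T4). If $\Gamma$ lies in a fibre, it is smooth by Lemma 1. Otherwise $\Gamma$ is pointwise fixed. Then $A_0\to\mathcal O(\Gamma)$ is surjective, so $\Gamma\cong\operatorname{Spec}A_0$ is again smooth. ∎

**Proof of (c).** For the first assertion we may again assume that $C$ lies in fibres of an $\mathbb A^1$-fibration $\psi:X\to B$. The map $H_1(X)\to H_1(B)$ is onto, so $B$ is $\mathbb A^1$ or $\mathbb P^1$. By Lemma 1(a), $B=\operatorname{Spec}\mathbb C[t]$ and all fibres are irreducible. We construct a $\mathbb G_m$-action preserving each fibre.

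Choose a finite set $\Sigma\subset B$ with $\psi^{-1}(B\setminus\Sigma)=\operatorname{Spec}R[y]$, where $R=\mathcal O(B\setminus\Sigma)$. Fix $a\in\Sigma$, and let $\mu$ be the multiplicity of the fibre over $a$. Let $X'$ be the normalization of $X$ in the extension $s^\mu=t-a$, with cyclic Galois group $G$.

The fibre $s=0$ of $X'$ is reduced. By Lemma 1 it is a disjoint union of lines, which $G$ permutes transitively. Let $G_0$ be their common stabilizer. Then $G/G_0$ acts freely on the connected surface $X'/G_0$, with quotient $X$. Since $H_1(X,\mathbb Z)=0$, we get $G_0=G$. So the fibre is a single line $L$. The valuation $v=\operatorname{ord}_L$ is $G$-invariant, and $v(s)=1$.

Start with $y_0=s^Ny$ such that $v(y_0)\ge0$. Whenever $y_i|_L$ is a constant $c_i$, put $y_{i+1}=(y_i-c_i)/s$. The nonnegative integer $\operatorname{ord}_L(ds\wedge dy_i)$ drops by one at each step, so the process stops. We obtain an integer $n$ and a Laurent polynomial $\xi_a(s)$, with all exponents less than $n$, such that $(y-\xi_a)/s^n$ restricts to a nonconstant rational function on $L$.

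By invariance of $v$, we have $v(\xi_a-g^*\xi_a)\ge n$ for all $g\in G$. Hence $\xi_a$ is $G$-invariant, that is, a Laurent polynomial in $t-a$.

By the Chinese remainder theorem, choose $p\in R$ such that $p-\xi_a$ vanishes to high order at $a$, for every $a\in\Sigma$. Then $(y-p)/s^n$ is still nonconstant on $L$, so
$$v\Big(\sum f_i(y-p)^i\Big)=\min_i\big(v(f_i)+in\big)\qquad(f_i\in R).$$
The subring $\mathcal O(X)\subset R[y]$ is defined by the conditions $v\ge0$, one for each $a\in\Sigma$. It is therefore graded by the degree in $y-p$. This gives the required action.

Now let $C$ be irreducible, and let $X$ have at most one singular point. Take a nontrivial $\mathbb G_m$-action preserving $C$. If it acts nontrivially on $C$, then $C$ is the closure of a non-closed orbit.

Otherwise $C$ is a curve of fixed points. By (T4), $X$ is given by a $\mathbb Q$-divisor $\Delta$ on $C\cong\mathbb A^1$ with at most one non-integral coefficient. Up to a principal divisor, $\Delta$ is supported at one point. So $X$ is toric and $C$ is a torus-invariant line. It is then the closure of a non-closed orbit of a one-parameter subgroup of the torus. ∎

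**The bound $\chi\le1$ is sharp.** The smooth quadric $Q=\{xy=z(z-1)\}$ has $\chi(Q)=2$ and is homogeneous under $\mathrm{SL}_2$. The map $(x,u)\mapsto(x,u(xu-1),xu)$ is an open embedding $\mathbb A^2\to Q$. The image of $\{x^2=u^3\}$ is a closed, singular, irreducible, simply connected curve.

By Lemma 1, this curve lies in no fibre of an $\mathbb A^1$- or $\mathbb C^*$-fibration. In particular it is not stable under a nontrivial $\mathbb G_a$-action. Since $Q$ is not contractible, the observation in the proof of (b) shows that it is not stable under a nontrivial $\mathbb G_m$-action either.

**The cross is a real exception.** The smooth surface $\{x^2-ty^2=t-1,\ t\ne0\}$ has $\chi=1$. The function $t$ is a twisted $\mathbb C^*$-fibration whose only singular fibre is the cross $t=1$. The unit $t$ is a semi-invariant of any $\mathbb G_m$-action, and the singular fibre forces its weight to be zero. A nontrivial action along the fibres would make the fibration untwisted. So the surface has no nontrivial $\mathbb G_m$-action.

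## 7. Toric surfaces: proof of Theorem C

We use standard toric geometry [Fu, §2.6]. Write $X=X_{d,e}=X_\sigma$, with $\sigma\subset N_{\mathbb R}$ and dual lattice $M$. Let $v_0,\dots,v_{r+1}$ be the indecomposable elements of $\sigma\cap N$, in order. Then:

* $v_0$ and $v_{r+1}$ span the rays of $\sigma$;
* consecutive vectors form bases of $N$, and $v_{i-1}+v_{i+1}=b_iv_i$ with $b_i\ge2$;
* $v_1,\dots,v_r$ correspond to the exceptional chain $E_1,\dots,E_r$ of the minimal resolution.

The sequence $(b_i)$ is a palindrome exactly when $e^2\equiv1\pmod d$. In that case there is a lattice involution $\tau$ with $\tau v_i=v_{r+1-i}$.

For primitive $v\in\sigma\cap N$, let $C_v\subset X$ be the closure of the corresponding one-parameter subgroup. Let $P$ be the set of primitive vectors of $\sigma$ other than
$$v_1+kv_0\quad\text{and}\quad v_r+kv_{r+1}\qquad(k\ge1).$$

**Theorem 5.**

* *(a) Every irreducible simply connected curve on $X_{d,e}$ is equivalent to $C_v$ for some $v\in P$.*
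* *(b) For distinct $v,w\in P$, the curves $C_v$ and $C_w$ are equivalent if and only if $e^2\equiv1\pmod d$ and $w=\tau v$.*
* *(c) For $v\in P$, the curve $C_v$ is a line if and only if $v\in\{v_0,\dots,v_{r+1}\}$.*

Theorem C follows by counting $v_0,\dots,v_{r+1}$, modulo $\tau$ when it exists.

*Proof.* (a) By [AZ, Theorem 3.7], the curve is equivalent to the closure of a non-closed orbit of a subtorus. So it is equivalent to some $C_v$ or to one of the two invariant curves.

Let $x,y$ be the characters dual to the basis $v_0,v_1$. We have $v_{r+1}=-av_0+dv_1$ with $0<a<d$. So $\mathcal O(X)$ is spanned by the monomials $x^iy^j$ with $i\ge0$ and $dj\ge ai$. For $k\ge0$, the substitutions $x\mapsto x\pm y^k$ preserve this ring. They show that $C_{v_1+kv_0}$, the closure of $\{x=y^k\}$, is equivalent to the invariant curve of the ray $v_0$. Hence all these curves are equivalent to $C_{v_1}$. The other ray is treated in the same way.

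(b) If $\tau$ exists, it induces an automorphism taking $C_v$ to $C_{\tau v}$. Conversely, let $\alpha(C_v)=C_w$ with $\alpha\in\operatorname{Aut}X$.

The curve $C_v$ misses the singular point exactly when $v\in\{v_0,v_{r+1}\}$. By [AZ, Theorem 3.2(b)], these two curves are equivalent only if $e^2\equiv1\pmod d$. So assume that $v$ and $w$ are interior.

The automorphism $\alpha$ lifts to the minimal resolution. If it reverses the chain, then $\tau$ exists, and we compose $\alpha$ with it. So we may assume that $\alpha$ preserves each $E_j$.

Write $v=pv_i+qv_{i+1}$ with $p,q\ge0$. In the corresponding chart, the strict transform of $C_v$ is $t\mapsto(t^p,t^q)$. Its intersection number with $E_j$ is the coefficient of $v_j$ in this expression. Hence $v$ and $w$ have the same coefficients of $v_1,\dots,v_r$.

This forces $v=w$, unless exactly one of those coefficients is nonzero and it belongs to $v_j$ with $j\in\{1,r\}$. In that case write $v=qv_j+pv'$, where $v'\in\{v_0,v_{r+1}\}$ is adjacent to $v_j$. If $q=1$, then $p=0$ by the definition of $P$. If $q\ge2$, then $p\ge1$, and $p$ is determined by the $\delta$-invariant $(p-1)(q-1)/2$ of the strict transform.

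The only remaining freedom is the choice of $v'$ when $r=1$. Then $e=1$, and $\tau$ exchanges the two choices.

(c) The ring $\mathcal O(C_v)$ is spanned by the powers $t^{\langle u,v\rangle}$ with $u\in\sigma^\vee\cap M$. So $C_v$ is a line exactly when $\langle u,v\rangle=1$ for some such $u$.

If $u$ is interior to $\sigma^\vee$, then $v$ is indecomposable, so it is one of the $v_i$. If $\langle u,v_0\rangle=0$, then $u$ is the character $y$, and $v=v_1+kv_0$ with $k\ge0$. Since $v\in P$, we get $v=v_1$. Likewise $\langle u,v_{r+1}\rangle=0$ gives $v=v_r$.

Conversely, take $u\in M$ with value $1$ on $v_i$ and $v_{i+1}$. Since all $b_j\ge2$, the values $\langle u,v_j\rangle$ do not decrease as $j$ moves away from $\{i,i+1\}$. So $u\in\sigma^\vee$, and both $C_{v_i}$ and $C_{v_{i+1}}$ are lines. ∎

## 8. Higher dimensions: proof of Theorem D

Put $\ell=k+1$ and $s=x_1\cdots x_n$.

**The weights.** We choose positive integers $a_1,\dots,a_n$, with $\gcd(a_1,a_2)=1$ and $m=\sum a_i$ prime, such that for the grading $\deg x_i=a_i$:

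> (W) For $0\le j\le\ell$, the only monomial of degree $a_i+jm$ is $x_is^j$.

Put $K=4n(\ell+1)$ and take $N$ large. Choose successively primes $a_1,\dots,a_{n-1}\in[N,2N]$ and $m\in[2nN,4nN]$ that satisfy no nontrivial integral linear relation with coefficients of absolute value at most $2K$. This is possible, because each choice excludes a number of values bounded independently of $N$, while the number of available primes tends to infinity. Put $a_n=m-\sum_{i<n}a_i\ge N$.

A monomial of degree at most $(\ell+1)m$ has all exponents at most $K$. Two distinct such monomials of the same degree would give an excluded relation. This proves (W).

Let $\mu_m$ act on $\mathbb A^n$ with weights $a_i$. The action is free off the origin. So $X=\mathbb A^n/\mu_m$ is toric with exactly one singular point.

**The lines.** For $g(u)=1+u+c_2u^2+\dots+c_\ell u^\ell$, consider the equivariant map
$$t\longmapsto\big(t^{a_1},\dots,t^{a_{n-1}},\,t^{a_n}g(t^m)\big).$$
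It descends to a morphism $\mathbb A^1\to X$ with parameter $u=t^m$. The invariants $x_1^m$, $x_2^m$ and $s$ pull back to $u^{a_1}$, $u^{a_2}$ and $ug(u)$; here we use $n\ge3$.

The first two functions show that the morphism is finite, injective, and an immersion off $0$. The third shows that it is an immersion at $0$. So its image $L_g$ is a line, passing through the singular point at $u=0$.

**The automorphisms.** Since $\mathbb A^n\setminus0$ is the universal cover of $X_{\rm reg}$, each automorphism of $X$ lifts to an automorphism $\Phi$ of $\mathbb A^n$ normalizing $\mu_m$. Those whose lifts commute with $\mu_m$ form a subgroup $\mathcal A\subset\operatorname{Aut}X$ of finite index. For such a lift, (W) gives
$$\Phi^*x_i=x_ih_i(s)+\big(\text{terms of degree}\ge a_i+(\ell+1)m\big)$$
with polynomials $h_i$. Put $H=\prod h_i$.

The Jacobian determinant of $(x_ih_i(s))_i$ is $H(s)+sH'(s)$. It agrees with that of $\Phi$ in degrees below $(\ell+1)m$. The Jacobian determinant of $\Phi$ is a nonzero constant $c$, so $H\equiv c\pmod{s^{\ell+1}}$. Therefore
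$$\Phi^*s=cs+\big(\text{terms of degree}\ge(\ell+2)m\big). \tag{4}$$

Suppose that $\alpha\in\mathcal A$ maps $L_g$ onto $L_{\tilde g}$. It fixes the singular point, so on parameters it is $u\mapsto\lambda u$. Restricting (4) to $L_g$ gives
$$\lambda u\,\tilde g(\lambda u)\equiv c\,u\,g(u)\pmod{u^{\ell+2}}.$$
The coefficients of $u$ and $u^2$ give $c=\lambda=1$. It follows that $\tilde g=g$ and that $\alpha$ fixes $L_g$ pointwise.

Since $\mathcal A$ has finite index, each equivalence class contains only finitely many $L_g$. Moreover, the stabilizer of $L_g$ in $\operatorname{Aut}X$ acts on $L_g$ through a finite group. So $L_g$ is not an orbit closure. ∎

## References

* [AM] S. S. Abhyankar, T. T. Moh, *Embeddings of the line in the plane*, J. Reine Angew. Math. 276 (1975).
* [AZ] I. Arzhantsev, M. Zaidenberg, *Acyclic curves and group actions on affine toric surfaces*, arXiv:1110.3028.
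* [FZ] H. Flenner, M. Zaidenberg, *Normal affine surfaces with $\mathbb C^*$-actions*, Osaka J. Math. 40 (2003).
* [Fj] T. Fujita, *On the topology of non-complete algebraic surfaces*, J. Fac. Sci. Univ. Tokyo 29 (1982).
* [Fu] W. Fulton, *Introduction to Toric Varieties*, Princeton, 1993.
* [GMMR] R. V. Gurjar, K. Masuda, M. Miyanishi, P. Russell, *Affine lines on affine surfaces and the Makar-Limanov invariant*, Canad. J. Math. 60 (2008).
* [GP1] R. V. Gurjar, A. J. Parameswaran, *Affine lines on $\mathbb Q$-homology planes*, J. Math. Kyoto Univ. 35 (1995).
* [GP2] R. V. Gurjar, A. J. Parameswaran, *Open surfaces with non-positive Euler characteristic*, Compositio Math. 99 (1995).
* [Ha] R. Hartshorne, *Ample Subvarieties of Algebraic Varieties*, Lecture Notes in Math. 156, 1970.
* [Kal] S. Kaliman, *Lines in affine toric varieties*, arXiv:2102.07170.
* [Kaw] Y. Kawamata, *Addition formula of logarithmic Kodaira dimensions for morphisms of relative dimension one*, Proc. Int. Symp. Algebraic Geometry, Kyoto, 1977.
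* [KK] T. Kishimoto, H. Kojima, *Affine lines on $\mathbb Q$-homology planes with logarithmic Kodaira dimension $-\infty$*, Transform. Groups 11 (2006).
* [KM] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge, 1998.
* [Ko] J. Kollár et al., *Flips and Abundance for Algebraic Threefolds*, Astérisque 211 (1992).
* [La] A. Langer, *Logarithmic orbifold Euler numbers of surfaces with applications*, Proc. London Math. Soc. 86 (2003).
* [LZ] V. Lin, M. Zaidenberg, *An irreducible simply connected algebraic curve in $\mathbb C^2$ is equivalent to a quasihomogeneous curve*, Soviet Math. Dokl. 28 (1983).
* [MS] M. Miyanishi, T. Sugie, *Homology planes with quotient singularities*, J. Math. Kyoto Univ. 31 (1991).
* [Na] M. Nagata, *Lectures on the Fourteenth Problem of Hilbert*, Tata Institute, 1965.
* [Pa] K. Palka, *Classification of singular $\mathbb Q$-homology planes II*, Pacific J. Math. 258 (2012).
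* [Su] M. Suzuki, *Propriétés topologiques des polynômes de deux variables complexes, et automorphismes algébriques de l'espace $\mathbb C^2$*, J. Math. Soc. Japan 26 (1974).
* [Ve] W. Veys, *Structure of rational open surfaces with non-positive Euler characteristic*, Math. Ann. 312 (1998).
* [Za] M. Zaidenberg, *Affine lines on $\mathbb Q$-homology planes and group actions*, Transform. Groups 11 (2006); arXiv:math/0611335.
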